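\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\eqref}
\newcommand{\q}{\quad}

\begin{document}

\title{Completeness of root vectors of Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-self-adjoint Hankel operators, root vectors, quasinilpotent operators, the sign-function, the Carleman operator}
\subjclass[2020]{47B35, 47A10, 47B06}

\begin{abstract}
We prove that the root vectors of a Hankel matrix $(h_{j+k})$ with complex entries are complete whenever $h_n$ decays exponentially. No positivity, sectoriality or closeness to a self-adjoint operator is assumed. The result is sharp in the scale $h_n=O(e^{-n^\gamma})$: it fails for every $\gamma<1$. For $\gamma>1/2$ the number of nonzero eigenvalues still equals the rank. The same is true under a condition on the singular values alone. On the other hand, sign-functions analytic in a half-plane give quasinilpotent Hankel operators lying in all Schatten classes.
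\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
A Hankel operator may be written as an integral operator in $L^2(\mathbb R_+)$ or as a matrix in $\ell^2=\ell^2(\mathbb Z_+)$:
\[
(\mathbf Hf)(t)=\int_0^\infty \mathbf h(t+t')f(t')\,dt',\qquad (Hf)_j=\sum_{k\ge0}h_{j+k}f_k .
\]
One passes from the first form to the second by expanding in Laguerre functions. For real kernels the spectral theory is well developed. Megretskii, Peller and Treil \cite{MPT} described all possible spectra. Yafaev \cite{Y} showed how to count the eigenvalues of a given operator. He associated to the kernel its sign-function $s(x)$ by the relation
\begin{equation}
\mathbf h(t)=\int_0^\infty e^{-t\lambda}s(-\ln\lambda)\,d\lambda
\label{eq:sign}\end{equation}
and proved the identity
\begin{equation}
\mathbf H=\Xi^*B\,\Xi .
\label{eq:Y}\end{equation}
Here $\Xi$ is the Mellin transform followed by multiplication by $\Gamma(1/2+i\xi)$, and $B=\Phi s\Phi^*$, where $\Phi$ is the Fourier transform. For real $s$, it follows that $\mathbf H$ and multiplication by $s$ have the same total multiplicities of positive and of negative spectrum.

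Identity \e{eq:Y} holds for complex kernels too, but then a congruence no longer controls the eigenvalues. We address the first two questions that arise in this case. Does a compact Hankel operator have as many eigenvalues as its rank? Are its root vectors complete?

\medskip

{\bf 1.2.}
The earlier results suggest negative answers. Power observed that a nonzero Hankel operator is never nilpotent, and asked whether it can be quasinilpotent \cite{Po}. Megretskii \cite{Me} constructed a compact example; see also \cite[Chapter~10]{Pe}. Noncompact examples were found recently by Sang \cite{Sa}. Abakumov \cite{Ab} proved that the nonzero eigenvalues of a finite rank Hankel operator can be prescribed, together with their algebraic multiplicities. Mart\'inez-Avenda\~no and Treil \cite{MT} proved that every compact set containing zero is the spectrum of a Hankel operator.

The classical completeness theorems of Keldysh and Lidskii \cite{GK} require an operator to be sectorial or close to a self-adjoint one. Symmetry of the matrix and decay of its entries cannot replace these assumptions. Indeed, the orthogonal sum of a weighted shift and its transpose has a symmetric matrix in a suitable basis, and it is quasinilpotent however fast the weights tend to zero.

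\medskip

{\bf 1.3.}
Hankel matrices behave differently. Our main result, Theorem~\ref{main}, is that {\it the root vectors of $H$ are complete in $\ell^2$ whenever}
\begin{equation}
h_n=O(e^{-cn})\q\text{for some } c>0 .
\label{eq:exp}\end{equation}
In particular, this covers all operators whose sign-function is a complex distribution with compact support. We know of no earlier completeness theorem for Hankel operators of infinite rank that assumes only a bound on the entries.

The exponent of $n$ in \e{eq:exp} cannot be lowered. For every $\gamma<1$, Theorem~\ref{incompl} gives a Hankel matrix such that
\begin{equation}
h_n=O(e^{-n^\gamma})
\label{eq:gev}\end{equation}
and the root vectors are {\it not} complete.

\medskip

{\bf 1.4.}
Eigenvalues exist under weaker assumptions. Let $s_n(H)$, $n\ge1$, be the singular values of $H$. Theorem~\ref{exist} states that {\it the number of nonzero eigenvalues equals the rank} if \e{eq:gev} holds for some $\gamma>1/2$, or if
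\begin{equation}
s_n(H)=O(e^{-Cn/\ln n})\q\text{for every } C>0 .
\label{eq:sv}\end{equation}
Thus in both classes Power's question has a negative answer. Moreover, by Kronecker's theorem, the spectrum of such an operator is finite if and only if $\sum h_nw^n$ is a rational function.

In the opposite direction, \e{eq:Y} yields nonzero quasinilpotent operators with $s_n(H)=O(e^{-n^\gamma})$ for any given $\gamma<1/2$. We do not close the gap between this rate and \e{eq:sv}. We also do not know whether the restriction $\gamma>1/2$ in Theorem~\ref{exist} is needed.

\medskip

{\bf 1.5.}
The proofs rest on the positivity of the Carleman operator. If completeness fails, then $u(z)=(I-zH)^{-1}f$ is a transcendental entire function for some $f$. From $u(z)$ and $u(-z)$ we build an operator $P$ that is quadratic in $u$. The Hankel structure makes $(I-z^2H^2)P$ linear in $u$, up to an operator of rank four. This bounds the singular values of $P$ from above.

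A slowly growing entire function is close to a monomial on most circles. Hence, as a function of $z$, each value of $u(z)$ is nearly even or nearly odd there. In both cases $P$ resembles a weighted Carleman operator, which has too many large singular values.

The algebraic part of the argument uses the familiar technique of Bezoutians and displacement identities \cite{HR}.

\medskip

{\bf 1.6.}
The identities are derived in Section~2 and the lower bounds in Section~3. Sections~4 and 5 contain the two positive results. The counterexamples are given in Section~6.

We identify $f\in\ell^2$ with the function $f(w)=\sum f_nw^n$ of the Hardy space in the unit disc. We write $e_n$ for the standard basis, $S$ for multiplication by $w$, and $\|\cdot\|_1$ for the norm in $\ell^1$. The form $\la f,g\ra=\sum f_ng_n$ is {\it bilinear}, $A^\top$ is the transpose of $A$, and $u\otimes v$ is the matrix $(u_jv_k)$. A Hankel matrix satisfies $H^\top=H$ and $HS=S^*H$. Root vectors are the nonzero elements of the spaces $\Ker(H-\lambda)^n$, with $\lambda=0$ allowed. The letters $c$ and $C$ stand for positive constants that may change from line to line.

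\section{The main identities}

{\bf 2.1.}
We begin with a version of Power's observation.

\begin{lemma}\label{ker}
If $H$ is a bounded Hankel matrix, then $\Ker H\cap\overline{\Ran H}=\{0\}$. In particular, $\Ker H^n=\Ker H$ for all $n\ge1$.
\end{lemma}

\begin{proof}
The kernel is invariant under $S$ and annihilates the range. So a vector $g$ in the intersection satisfies $\la S^ng,g\ra=0$ for all $n\ge0$. These numbers are the Fourier coefficients of the even integrable function $g(e^{i\theta})g(e^{-i\theta})$. A nonzero function of the Hardy space is nonzero almost everywhere on the circle. Hence $g=0$.
\end{proof}

\begin{lemma}\label{entire}
The root vectors of a compact Hankel matrix $H$ are incomplete if and only if $(I-zH)^{-1}f$ is an entire function of $z$ for some nonzero $f\in\Ran H$.
\end{lemma}

\begin{proof}
Let $E_\lambda$ be the Riesz projection at an eigenvalue $\lambda\ne0$. The function $(I-zH)^{-1}f$ is entire if and only if $E_\lambda f=0$ for all $\lambda$. Since $E_\lambda^\top=E_\lambda$, this means that $f$ annihilates all root vectors with $\lambda\neq0$. If $f\in\Ran H$, then $f$ annihilates $\Ker H$ as well.

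Conversely, let $g\ne0$ annihilate all root vectors. Then $g\in\overline{\Ran H}$, so $f=Hg\ne0$ by Lemma~\ref{ker}. Moreover, $E_\lambda f=HE_\lambda g=0$ for all $\lambda$.
\end{proof}

{\bf 2.2.}
For $|a|<1$ put $k_a=(a^n)_{n\ge0}$, so that $\la f,k_a\ra=f(a)$. For $x\in\mathbb R$ we use the real unit vectors
\[
\kappa_x=(1-a^2)^{1/2}k_a,\q a=\tanh x .
\]
They satisfy $\la\kappa_x,\kappa_{x'}\ra=1/\cosh(x-x')$. Up to a constant factor, this is the Carleman kernel in a logarithmic variable.

For $u\in\ell^1$, let $M_u$ be multiplication by $u(w)$ and let $H_u=(u_{j+k})$. Both norms are at most $\|u\|_1$. Given $u,v\in\ell^1$, we set
\begin{equation}
P=M_uM_v^\top+M_vM_u^\top .
\label{eq:P}\end{equation}
Since $M_u^\top k_a=u(a)k_a$, we have
\begin{equation}
\la P\kappa_x,\kappa_{x'}\ra=\frac{u(a)v(a')+v(a)u(a')}{\cosh(x-x')},\q a=\tanh x,\q a'=\tanh x'.
\label{eq:Pk}\end{equation}

\begin{theorem}\label{id}
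Let $H$ be a bounded Hankel matrix, and let $f,u,v\in\ell^1$ satisfy
\[
u-zHu=v+zHv=f .
\]
Then $(I-z^2H^2)P=E+E'$, where $E'$ has rank at most $4$ and
\[
\|E\|\le(3+|z|\,\|H\|)\,\|f\|_1(\|u\|_1+\|v\|_1).
\]
\end{theorem}

\begin{proof}
The matrix $HM_u$ has the entries $(Hu)_{j+k}$. Therefore
\[
zHM_u=H_u-H_f,\qquad zHM_v=H_f-H_v .
\]
Put $W=H_uM_v^\top-H_vM_u^\top$. The last two relations give
\begin{equation}
zHP=W+H_fM_{u-v}^\top,\qquad zHW^\top=H_fH_{u+v}-H_uH_v-H_vH_u .
\label{eq:i1}\end{equation}
From $\la H_uk_b,k_a\ra=(au(a)-bu(b))/(a-b)$ we obtain
\[
\la Wk_b,k_a\ra=\frac a{a-b}\big(u(a)v(b)-v(a)u(b)\big).
\]
Hence $W-W^\top=u\otimes v-v\otimes u$.

Next, extend $u$ and $v$ by zero to negative indices. The $(j,k)$ entry of $M_uM_v^\top+H_uH_v$ is $u_jv_k+\sum_{m\in\mathbb Z}u_{j+m}v_{k+m}$. Thus
\begin{equation}
P+H_uH_v+H_vH_u=Q+u\otimes v+v\otimes u,
\label{eq:i2}\end{equation}
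where $Q$ is the Toeplitz matrix $(q_{|j-k|})$ with $q_n=\la S^nu,v\ra+\la S^nv,u\ra$. Substitute $v=f-zHv$ and $u=f+zHu$ in the second arguments. Since $\la S^nu,Hv\ra=\la S^nv,Hu\ra$, the terms containing $z$ cancel, and $q_n=\la S^n(u+v),f\ra$. It follows that $\|Q\|\le2\|f\|_1\|u+v\|_1$.

Relations \e{eq:i1} and \e{eq:i2} now give the result with
\begin{align*}
E&=Q-H_fH_{u+v}-zHH_fM_{u-v}^\top,\\
E'&=u\otimes v+v\otimes u-zH(W-W^\top).\qedhere
\end{align*}
\end{proof}

{\bf 2.3.}
From now on we write
\[
R(z)=(I-z^2H^2)^{-1},\qquad G_x(z)=\la R(z)\kappa_x,\kappa_x\ra .
\]
The resolvent itself has a representation of the form \e{eq:Pk}. It is a formula of the Gohberg--Semencul type \cite{HR}.

\begin{proposition}\label{GS}
Let $H$ be a compact Hankel matrix and $y\in\mathbb R$. There are meromorphic functions $F_x(z)$, $x\in\mathbb R$, such that $F_x(0)=1$, $|F_x(z)|\le C_{x,y}(1+|z|)\|R(z)\|$ and
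\begin{equation}
2G_y(z)\la R(z)\kappa_x,\kappa_{x'}\ra=\frac{F_x(z)F_{x'}(-z)+F_x(-z)F_{x'}(z)}{\cosh(x-x')}.
\label{eq:GS}\end{equation}
In particular,
\begin{equation}
F_x(z)F_x(-z)=G_x(z)G_y(z).
\label{eq:GS1}\end{equation}
\end{proposition}

\begin{proof}
In $L^2(\mathbb R_+)$ the vector $\kappa_x$ corresponds to the normalized function $e^{-\lambda t}$ with $2\lambda=e^{2x}$. So the map $\kappa_x\mapsto\kappa_{x+y}$ is a dilation. It is real and unitary, and conjugation by it preserves the class of Hankel operators. We may therefore take $y=0$, so that $\kappa_y=e_0$. By analyticity we may also take $z$ small.

Put $R=R(z)$, $\varphi=Re_0$ and $\psi=zH\varphi$. The Schur complement formula reads
\[
R-G_0^{-1}\varphi\otimes\varphi=S\big(S^*(I-z^2H^2)S\big)^{-1}S^* .
\]
We have $S^*H^2S=HSS^*H=H^2-He_0\otimes He_0$ and $1+z^2\la RHe_0,He_0\ra=G_0$. Hence the inverse on the right equals $R-G_0^{-1}\psi\otimes\psi$, and
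\[
G_0\,(R-SRS^*)=\varphi\otimes\varphi-S\psi\otimes S\psi .
\]
We evaluate both sides on $k_a$ and $k_{a'}$, using $S^*k_a=ak_a$. Since $\varphi$ is even in $z$ and $\psi$ is odd, this gives \e{eq:GS} with $F_x=\varphi(a)+a\psi(a)$.
\end{proof}

{\bf 2.4.}
For $H$ of trace class, put
\[
D(z)=\det(I-z^2H^2),\qquad \Lambda(\ell)=\sum_{j}\ln\big(1+e^{2\ell}s_j(H)\big).
\]
If $\|H\|\le1$, then for all $J\ge0$
\begin{equation}
|D(z)|\prod_{j\le J}s_j(R(z))\le e^{\Lambda(\ell)},\qquad |z|=e^\ell .
\label{eq:det}\end{equation}
Indeed, for a finite matrix the left side is the product of all singular values of $I-z^2H^2$ except the $J$ smallest ones. The $j$th largest of them is at most $1+|z|^2s_j(H)$. The general case follows by approximation in the trace norm.

\section{Lower bounds on singular values}

{\bf 3.1.}
Let $g$ be an entire function of order zero with $g(0)\ne0$. Let $z_j$ be its zeros and $\ell_j=\ln|z_j|$. We set
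\[
n(\ell)=1+\#\{j:\ell_j\le\ell\},\qquad \sigma(g,\ell)=\sum_j\big|\ln(1-e^{-|\ell-\ell_j|})\big| .
\]
Since $g(z)=g(0)\prod(1-z/z_j)$, on the circle $|z|=e^\ell$ we have
\begin{equation}
g(z)=g(0)\,e^{\theta(z)}\prod_{\ell_j<\ell}(-z/z_j),\qquad |\theta(z)|\le\sigma(g,\ell).
\label{eq:mon}\end{equation}
In particular,
\begin{equation}
g(-z)/g(z)=\pm e^{\theta},\qquad|\theta|\le2\sigma(g,\ell).
\label{eq:chi}\end{equation}

We select good circles by an argument of the Wiman--Valiron type. Fix $\eta\in(0,1]$. In this subsection the constants depend only on $\eta$.

\begin{definition}
A number $\ell\ge4$ is {\it regular} for $g$ if $n(\ell')\le\ell'^2$ for all $\ell'\ge\ell/2$ and
\[
|\ln n(\ell')-\ln n(\ell)|\le100\,\eta^{-1}|\ln(\ell'/\ell)|,\qquad \ell/2\le\ell'\le2\ell .
\]
\end{definition}

\begin{lemma}\label{reg}
Let $L\ge4$, and let $n(\ell)\le\ell^2$ for all $\ell\ge L/2$. Then regular numbers fill at least $9/10$ of the interval $[L,L^{1+\eta}]$ with respect to the measure $d\ell/\ell$.
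\end{lemma}

\begin{proof}
Consider the measure $d\ln n(\ell)$ on $[L/2,2L^{1+\eta}]$ in the variable $\ln\ell$. Its mass is at most $2\ln(2L^2)\le5\ln L$. At a point that is not regular, its uncentred maximal function exceeds $100/\eta$. By the weak type inequality, whose constant is $2$, such points form a set of measure at most $(\eta\ln L)/10$.
\end{proof}

\begin{lemma}\label{reg2}
Let $\ell$ be regular for $g$. Then
\begin{equation}
\sigma(g,\ell)\le CT^{-1}e^{-cT}\q\text{whenever}\q 0<T\le\ell/n(\ell).
\label{eq:sig}\end{equation}
If $\ell$ exceeds a constant, then also
\begin{equation}
\ln|g(z)/g(0)|\ge(c\,n(\ell)-1)\,\ell,\qquad|z|=e^\ell .
\label{eq:low}\end{equation}
\end{lemma}

\begin{proof}
By regularity, for $\tau<\ell/2$ at most $Cn(\ell)\tau/\ell\le C\tau/T$ zeros satisfy $|\ell_j-\ell|\le\tau$. So, among the distances $|\ell_j-\ell|$ that are less than $\ell/2$, the $i$th smallest is at least $ciT$. These zeros contribute to $\sigma$ at most
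\[
\sum_{i,m\ge1}\frac{e^{-cimT}}m=\sum_{m\ge1}\frac1{m(e^{cmT}-1)}\le CT^{-1}e^{-cT/2}.
\]
For $\tau\ge\ell/2$ at most $9\tau^2$ zeros satisfy $|\ell_j-\ell|\le\tau$. Hence the remaining zeros contribute at most $C\ell^2e^{-\ell/2}$. Since $T\le\ell$, this proves \e{eq:sig}.

By \e{eq:mon} and \e{eq:sig} with $T=\ell/n(\ell)$, the left side of \e{eq:low} is at least
\[
(n(\ell/2)-1)\,\ell/2-Cn(\ell)/\ell .
\]
It remains to note that $n(\ell/2)\ge c\,n(\ell)$ by regularity.
\end{proof}

{\bf 3.2.}
The positivity of the Carleman kernel enters through the next statement. Its constants depend only on $c_0$ and $C_0$.

\begin{lemma}\label{rank}
Let $\Omega\subset\mathbb R$ be a bounded set of measure $|\Omega|>0$, and let $T>0$. Suppose that a bounded operator $P$ satisfies
\[
\la P\kappa_x,\kappa_{x'}\ra=p_xp_{x'}\,\frac{\chi_x+\chi_{x'}}{\cosh(x-x')},\qquad x,x'\in\Omega,
\]
where $|p_x|\ge p$, $\chi_x=\pm e^{\theta_x}$ and $|\theta_x|\le C_0T^{-1}e^{-c_0T}$. Then for some integer $J\ge cT|\Omega|$
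\[
s_J(P)\ge p^2e^{-C(T+1/T)} .
\]
\end{lemma}

\begin{proof}
On at least half of $\Omega$ the sign in $\chi_x$ is constant. Replacing $P$ by $-P$ if necessary, we assume that it is plus. In this part of $\Omega$ choose a maximal family of points $x_1,\dots,x_J$ with mutual distances at least $\delta$. Then $J\ge|\Omega|/(4\delta)$. Consider the matrices
\[
\mathsf C=\Big(\frac1{\cosh(x_i-x_j)}\Big),\qquad \mathsf K=\Big(\frac{\chi_{x_i}+\chi_{x_j}}{\cosh(x_i-x_j)}\Big).
\]
The row sums of $\mathsf C$ are at most $C(1+1/\delta)$. Since $\mathsf C$ is the Gram matrix of the vectors $\kappa_{x_i}$, we have $s_J(P)\ge p^2s_J(\mathsf K)/\|\mathsf C\|$. So it suffices to estimate $s_J(\mathsf K)$ for some $\delta$ comparable to $1/T$.

Let first $T\ge T_0$, where $T_0$ is a large constant, and take $\delta=2\pi^2/(c_0T)$. Ingham's inequality \cite{In} states that
\[
\int_{|\xi|\le2\pi/\delta}\Big|\sum_j\zeta_je^{ix_j\xi}\Big|^2d\xi\ge c\,\delta^{-1}\sum_j|\zeta_j|^2 .
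\]
Together with the formula $2/\cosh x=\int e^{ix\xi}\,d\xi/\cosh(\pi\xi/2)$, it yields $\mathsf C\ge cTe^{-c_0T/2}I$. On the other hand, $\|\mathsf K-2\mathsf C\|\le Ce^{-c_0T}$. Hence $s_J(\mathsf K)\ge e^{-c_0T/2}$ if $T_0$ is large enough.

Let now $T\le T_0$, and take $\delta=C_1/T$ with a large $C_1$. The diagonal entries of $\mathsf K$ have moduli at least $2e^{-C_0/T}$. The moduli of the other entries in a row sum to at most $Ce^{C_0/T-\delta}\le e^{-C_0/T}$. Hence $s_J(\mathsf K)\ge e^{-C_0/T}$.
\end{proof}

\section{Completeness of root vectors}

{\bf 4.1.}
We can now prove the main result.

\begin{theorem}\label{main}
Let $h_n$ be complex numbers satisfying \e{eq:exp}. Then the root vectors of the matrix $H=(h_{j+k})$ are complete in $\ell^2$.
\end{theorem}

\begin{proof}
We may assume that $\|H\|\le1$. By \e{eq:exp}, the singular values decay exponentially, so $\Lambda(\ell)\le C\ell^2$ for $\ell\ge1$. Moreover, there is $\rho>1$ such that $\sum\rho^j|(Hg)_j|\le C\|g\|$ for all $g\in\ell^2$.

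Suppose that the root vectors are incomplete. Take $f$ from Lemma~\ref{entire} and put $u(z)=(I-zH)^{-1}f$. For $|z|\ge1$ we have $u=f+zHu$ and $\|f\|\le2|z|\,\|u\|$. Since $f\in\Ran H$, it follows that
\begin{equation}
\sum_j\rho^j|u_j(z)|\le C|z|\,\|u(z)\| .
\label{eq:dbl}\end{equation}

Consider the entire functions
\[
g_x(z)=\la u(z),k_a\ra=\sum_{n\ge0}z^n(H^nf)(a),\qquad a=\tanh x,
\]
and let $n_x(\ell)$ be their counting functions from subs.~3.1. By Lemma~\ref{ker}, $H^nf\ne0$ for all $n$. So for $x$ outside a countable set, all Taylor coefficients of $g_x$ are nonzero. By \e{eq:det}, the functions $D$ and $Dg_x$ are at most $e^{O(\ell^2)}$ on the circle $|z|=e^\ell$. Hence $g_x$ has order zero, $n_x(\ell)=O(\ell)$, and $n_x(\ell)\to\infty$ as $\ell\to\infty$.

We fix a large number $X$, then a large number $n_0$, and finally a large number $L$. The constants $c$, $C$, $C_1$, $C_2$ below depend on none of them. By Lemma~\ref{reg} with $\eta=1$ and Fubini's theorem, there are $\ell\in[L,L^2]$ and a set $\Omega_0\subset[0,X]$ with $|\Omega_0|\ge3X/4$ such that, for all $x\in\Omega_0$,
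\[
\ell\ \text{is regular for}\ g_x,\qquad n_x(\ell)\ge n_0,\qquad|g_x(0)|\ge e^{-\ell}.
\]

Since $D(0)=1$, there is a point $z$ with $|z|=e^\ell$ and $|D(z)|\ge1$. Put $u=u(z)$ and $v=u(-z)$. As $D$ is even, we may assume that $\|v\|\le\|u\|$. Define $k$ by
\[
\|u\|=e^{k\ell}.
\]
By \e{eq:det}, $k\le C\ell$. By \e{eq:low} and \e{eq:dbl}, $c\,n_x(\ell)-2\le k+2$ for $x\in\Omega_0$. As $n_0$ is large, this gives
\begin{equation}
n_0\le n_x(\ell)\le C_1k,\qquad x\in\Omega_0 .
\label{eq:k}\end{equation}
Thus the number $T=\ell/(C_1k)$ satisfies $c\le T\le\ell/n_x(\ell)\le\ell$ for all $x\in\Omega_0$.

Next we show that $g_x(z)$ is not much smaller than $\|u\|$. By \e{eq:dbl}, the function $w\mapsto\ln\big(Ce^\ell\|u\|/|u(w)|\big)$ is nonnegative and superharmonic in the disc $|w|<\rho$. It is at most $\ell+C$ at some point of the unit circle. The Riesz representation and Harnack's inequality show that its integral over $(-1,1)$ is at most $C\ell$. By Chebyshev's inequality, there are a number $\beta=\beta(X)$ and a set $\Omega\subset\Omega_0$ with $|\Omega|\ge X/2$ such that
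\[
|g_x(z)|\ge e^{(k-\beta)\ell},\qquad x\in\Omega .
\]

Let $P$ be the operator \e{eq:P}. In view of \e{eq:Pk}, \e{eq:chi} and \e{eq:sig}, Lemma~\ref{rank} applies with $p_x=g_x(z)$ and $\chi_x=g_x(-z)/g_x(z)$. It gives
\begin{equation}
\ln s_J(P)\ge(2k-2\beta-C)\,\ell\q\text{for some}\q J\ge cTX .
\label{eq:lower}\end{equation}
Since $T\ge c$ and $X$ is large, we have $J\ge8$.

By Theorem~\ref{id} and \e{eq:dbl}, $P$ differs from $R(z)E$ by an operator of rank at most $4$, and $\|E\|\le Ce^{(k+2)\ell}$. Therefore \e{eq:det} yields
\begin{equation}
\ln s_J(P)\le(k+C)\,\ell+\frac{\Lambda(\ell)}{J-4}\le(k+C)\,\ell+\frac{C_2k\ell}X .
\label{eq:upper}\end{equation}
We take $X\ge2C_2$. Then \e{eq:lower} and \e{eq:upper} imply that $k\le4\beta(X)+C$. This contradicts \e{eq:k} if $n_0$ is large enough.
\end{proof}

{\bf 4.2.}
Let us return to integral operators. The Laplace transform of the Laguerre function $L_n(t)e^{-t/2}$ is $(\lambda-1/2)^n(\lambda+1/2)^{-n-1}$. So the kernel \e{eq:sign} corresponds to the matrix with entries
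\[
h_n=\int_0^\infty\frac{(\lambda-1/2)^n}{(\lambda+1/2)^{n+2}}\,s(-\ln\lambda)\,d\lambda .
\]
They decay exponentially if $s$ is a distribution with compact support.

\begin{corollary}
If the sign-function of $\mathbf H$ is a complex distribution with compact support, then the root vectors of $\mathbf H$ are complete in $L^2(\mathbb R_+)$.
\end{corollary}

\section{Existence of eigenvalues}

{\bf 5.1.}
Without \e{eq:exp}, estimate \e{eq:dbl} is no longer available. We use the exact formula \e{eq:GS} instead.

\begin{theorem}\label{exist}
Suppose that a Hankel matrix $H$ satisfies \e{eq:sv}, or that it satisfies \e{eq:gev} for some $\gamma>1/2$. Then the total algebraic multiplicity of its nonzero eigenvalues equals its rank. In particular, $H$ is not quasinilpotent unless $H=0$.
\end{theorem}

For finite rank this follows from Lemma~\ref{ker}. So we assume that $H$ has finitely many eigenvalues, and we prove that its rank is finite. We may suppose that $\|H\|\le1/2$ and $\gamma<1$. Condition \e{eq:gev} gives $s_n(H)=O(e^{-n^\gamma/2})$. Hence in the two cases we have, respectively,
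\begin{equation}
\Lambda(\ell)=o(\ell^2\ln\ell)\q\text{and}\q\Lambda(\ell)=O(\ell^{1+1/\gamma}).
\label{eq:Lam}\end{equation}

By our assumption, $D$ is a polynomial. In this section we put $g_x=DG_x$. These functions are entire, $g_x(0)=1$, and they have no zeros in the disc $|z|\le1$. By \e{eq:det}, $|g_x(z)|\le e^{\Lambda(\ell)}$ for $|z|=e^\ell$. Jensen's formula shows that their counting functions satisfy $n_x(\ell)\le1+\Lambda(2\ell)/\ell\le\ell^2$ for large $\ell$, uniformly in $x$.

\begin{lemma}\label{meas}
Fix $\eta\in(0,1]$. There is a number $n_0\ge\deg D$ such that, for all large $\ell$, the set
\[
\{x\in\mathbb R:\ \ell\ \text{is regular for}\ g_x,\ \ n_x(\ell)\ge n_0\}
\]
has measure at most $C\Lambda(\ell)/\ell^2$.
\end{lemma}

\begin{proof}
Let $n_0$ be a large power of $2$. We split an arbitrary bounded part of the set into the sets $\Omega_m$ on which $2^m\le n_x(\ell)<2^{m+1}$. Fix $z$ with $|z|=e^\ell$. For large $\ell$ we have $1\le|D(z)|\le e^{C\ell}$.

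Suppose that $|\Omega_m|>0$. Put $T=2^{-m-1}\ell$ and apply Proposition~\ref{GS} with some $y\in\Omega_m$. The functions $DF_x$ are entire and have order zero. By \e{eq:GS1},
\[
2\sigma(DF_x,\ell)=\sigma(g_x,\ell)+\sigma(g_y,\ell).
\]
So by \e{eq:chi} and \e{eq:sig}, the numbers $\chi_x=F_x(-z)/F_x(z)$, $x\in\Omega_m$, satisfy the assumption of Lemma~\ref{rank}. By \e{eq:GS} and \e{eq:GS1}, this lemma applies to $R(z)$ with
\[
p_x^2=\frac{F_x(z)^2}{2G_y(z)}=\frac{g_x(z)}{2D(z)\chi_x}.
\]
Using \e{eq:low}, we find an integer $J_m\ge c\,2^{-m}\ell\,|\Omega_m|$ such that
\[
\ln s_{J_m}(R(z))\ge c\,2^m\ell-C\ell-C2^m/\ell\ge c_12^m\ell .
\]
The last inequality holds because $2^m\ge n_0$ and $\ell$ are large. Now \e{eq:det} gives
\[
\Lambda(\ell)\ge\int_0^\infty\#\{j:\ln s_j(R(z))\ge\tau\}\,d\tau\ge\sum_mc_12^{m-1}\ell J_m\ge c\,\ell^2\sum_m|\Omega_m| .\qedhere
\]
\end{proof}

{\bf 5.2.}
We now prove that all $g_x$ are polynomials of degree at most $n_0$.

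Under assumption \e{eq:sv}, take $\eta=1$ and $X=(\ln L)/10$. Under assumption \e{eq:gev}, choose $\eta$ and $\vartheta$ with $(1+\eta)(1/\gamma-1)<\vartheta<1$, and take $X=L^\vartheta$. In both cases \e{eq:Lam} shows that $\Lambda(\ell)/\ell^2=o(X)$ as $L\to\infty$, uniformly in $\ell\in[L,L^{1+\eta}]$.

By Lemmas~\ref{reg} and \ref{meas}, for every large $L$ there are $\ell\ge L$ and a set $\Omega\subset[0,X]$ with $|\Omega|\ge3X/4$ such that $\ell$ is regular for $g_x$ and $n_x(\ell)<n_0$ for all $x\in\Omega$. By \e{eq:mon} and \e{eq:sig}, $|g_x(z)|\le Ce^{n_0\ell}$ for such $x$ and $|z|=e^\ell$.

Fix $m>n_0$, and let $A_m$ be the coefficient of $z^m$ in $D(z)R(z)$. It is a polynomial in $H$ divisible by $H^2$. The coefficient of $z^m$ in $g_x$ is $b(x)=\la A_m\kappa_x,\kappa_x\ra$. By Cauchy's inequality,
\begin{equation}
|b(x)|\le Ce^{-L},\qquad x\in\Omega .
\label{eq:b}\end{equation}
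We claim that $b=0$.

Consider the case \e{eq:sv}. The function $b$ extends to a bounded analytic function in the strip $|\operatorname{Im}x|\le\pi/8$. The set $\Omega$ meets some unit interval in a set of measure at least $1/2$. So its harmonic measure in the strip $0<\operatorname{Im}x<\pi/8$, seen from a fixed point $x_0$, is at least $ce^{-8X}=cL^{-4/5}$. By \e{eq:b} and the two-constants theorem, $|b(x_0)|\le C\exp(-cL^{1/5})$. Letting $L\to\infty$, we get $b=0$.

Consider the case \e{eq:gev}. The entries of $A_m$ are bounded by $C\|He_j\|\,\|He_k\|$. Therefore
\[
\frac{b(x)}{1-a^2}=\sum_{n\ge0}\beta_na^n,\qquad a=\tanh x,\qquad\beta_n=O(e^{-cn^\gamma}).
\]
The sum is a smooth function of $a\in[0,1]$. The set $\Omega$ contains a point of $[X/2,X]$, and $X=o(L)$. So \e{eq:b} shows that the sum decays faster than any power of $1-a$ along a sequence $a\to1$. Hence all its derivatives vanish at $a=1$, that is, $\sum\beta_nn^j=0$ for all $j\ge0$. The entire function $\sum\beta_n\cos(\sqrt n\,\zeta)$ thus has zero Taylor series. Taking its mean values against $\cos(\sqrt n\,\zeta)$ on the real line, we find that all $\beta_n=0$.

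\medskip

{\bf 5.3.}
It remains to finish the proof of Theorem~\ref{exist}. Apply Proposition~\ref{GS} with $y=0$. By \e{eq:GS1}, the function $DF_x$ has at most $2n_0$ zeros. Since it has order zero, it is a polynomial of degree at most $2n_0$. By \e{eq:GS}, the entire functions $D(z)\la R(z)\kappa_x,\kappa_{x'}\ra$ are then polynomials of degree at most $4n_0$.

The vectors $\kappa_x$ span a dense set, so $A_m=0$ for $m>4n_0$. This means that $H^{2r}p(H^2)=0$ for large $r$, where $p(\zeta)=\prod(\zeta-\lambda_j^2)$ and $\lambda_j$ are the nonzero eigenvalues. By Lemma~\ref{ker}, $p(H^2)H=0$. Since $p(0)\ne0$ and $H$ is compact, the kernel of $p(H^2)$ is finite-dimensional. Hence $H$ has finite rank.\qed

\section{Counterexamples}

{\bf 6.1.}
If a sign-function is bounded and analytic in the upper half-plane, then the convolution $B$ in \e{eq:Y} is triangular. The same mechanism underlies Sang's noncompact examples $\mathbf h(t)=t^{-1+i\omega}$ in \cite{Sa}.

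\begin{proposition}\label{volt}
Let $0<\alpha<1$ and $s(x)=\exp(-(1-ix)^\alpha)$. Then the Hankel operator with kernel \e{eq:sign} is nonzero and quasinilpotent, and
\[
s_n(\mathbf H)\le C\exp(-cn^{\alpha/(1+\alpha)}).
\]
\end{proposition}

\begin{proof}
In the closed upper half-plane $|s(x)|\le e^{-c|x|^\alpha}$. Hence $b=(2\pi)^{-1/2}\Phi s$ is bounded and vanishes for $\xi<0$. By \e{eq:Y}, $\mathbf H$ is unitarily equivalent to the operator with kernel
\[
\Gamma(1/2-i\xi)\,b(\xi-\xi')\,\Gamma(1/2+i\xi').
\]
This kernel is nonzero and square integrable, and it vanishes for $\xi'>\xi$. Such an operator is quasinilpotent.

It suffices to estimate the singular values of the operator with kernel $s(x)e^{ix\xi}\Gamma(1/2+i\xi)$. Restricting it to $|x|\le r^{1/\alpha}$, $|\xi|\le r$ changes the operator by $O(e^{-cr})$. On this rectangle we replace $e^{ix\xi}$ by the first $n\ge e^2r^{1+1/\alpha}$ terms of its Taylor series. The error is at most $e^{-n}$, and the resulting operator has rank at most $n$.
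\end{proof}

{\bf 6.2.}
The sharpness of Theorem~\ref{main} is proved with Hankel matrices that are nearly nilpotent on prescribed vectors. The following lemma is proved in Appendix~A.

\begin{lemma}\label{gadget}
Let $n\ge1$ and $1\le\nu\le d$ be integers, and let $m=4n+5$. Let $\Pi$ be the projection onto the first $\nu$ coordinates. There exist a Hankel matrix $A=(\alpha_{j+k})$, an isometry $U:\Ran\Pi\to\ell^2$ and an invertible operator $\Theta$ in $\Ran\Pi$ with the following properties.

$1^0$ We have $\sum|\alpha_j|\le2$, $\max|\alpha_j|\ge1/(2d+1)$ and $\|\Theta^{-1}\|\le(Cnd)^\nu$. The sequence $\alpha_j$ and all vectors in $\Ran U$ vanish for $j\ge Cn^2d$. Here $C$ is an absolute constant.

$2^0$ Each of the operators
\[
\Pi A^l\Pi\q(l\ge1),\qquad\Pi A^lU-\delta_{ln}\Theta\q(l\ge0),\qquad A^l\Pi,\ A^lU\q(l\ge m)
\]
has norm at most $2^l4^{-d}$.
\end{lemma}

\begin{theorem}\label{incompl}
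For every $\gamma\in(0,1)$ there is a Hankel matrix that satisfies \e{eq:gev} and whose root vectors are not complete.
\end{theorem}

\begin{proof}
Choose $\eta>0$ with $\gamma(1+\eta)^2<1$. For a large integer $L_1$, define
\[
L_{j+1}=\lfloor L_j^{1+\eta}\rfloor,\qquad n_1=1,\q n_{j+1}=5n_j+5,\qquad\varepsilon_j=\exp(-L_{j+2}^\gamma).
\]
The ratio $\ln n_j/\ln L_j$ tends to zero as $L_1\to\infty$, uniformly in $j$. Because of this, all inequalities below hold once $L_1$ is large enough.

We construct Hankel matrices $H^{(j)}$ and vectors $f^{(j)}$ such that $\|H^{(j)}\|\le1$, $\|f^{(j)}\|\le2$ and
\begin{equation}
\|(H^{(j)})^{n_j}f^{(j)}\|\le e^{-L_j}.
\label{eq:ind}\end{equation}
The vector $f^{(j)}$ and the sequence defining $H^{(j)}$ will vanish at all indices $\ge L_{j+1}$. We start with $H^{(1)}=0$ and $f^{(1)}=e_0$.

For the inductive step, write $H$, $f$, $n$ for $H^{(j)}$, $f^{(j)}$, $n_j$. We use Lemma~\ref{gadget} with this $n$ and
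\[
d=L_{j+1},\qquad\nu=\lfloor L_j/\ln^2L_j\rfloor .
\]
Put $K=\lceil d/\nu\rceil\le2L_j^\eta\ln^2L_j$, and identify $\ell^2$ with $\ell^2\otimes\mathbb C^K$ by $e_{pK+r}=e_p\otimes e_r$. The operator $\Pi'=\Pi\otimes I$ projects onto the first $\nu K\ge L_{j+1}$ coordinates. Hence $H=\Pi'H\Pi'$ and $f=\Pi'f$. Let $Ze_r=e_{K-1-r}$ and set
\[
V=\varepsilon_j\,A\otimes Z,\qquad g=-\varepsilon_j^{-n}(U\Theta^{-1}\otimes Z^n)H^nf,
\]
\[
H^{(j+1)}=H+V,\qquad f^{(j+1)}=f+g .
\]

The matrix $V$ is Hankel: its defining sequence equals $\varepsilon_j\alpha_p$ at the index $pK+K-1$ and is zero elsewhere. This sequence and $g$ vanish at all indices $\ge CKn^2d$, and $CKn^2d\le L_{j+2}$. Further, $\varepsilon_j^{-n}\le e^{L_j/4}$ and $\|\Theta^{-1}\|\le e^{L_j/4}$. Therefore
\begin{equation}
\|V\|\le2\varepsilon_j,\qquad\|g\|\le e^{-L_j/2}.
\label{eq:inc}\end{equation}
Summing these bounds over the steps gives $\|H^{(j+1)}\|\le1$ and $\|f^{(j+1)}\|\le2$.

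To verify \e{eq:ind} for $j+1$, note that $n_{j+1}=n+m$. Expand $(H+V)^{n+m}$ into $2^{n+m}$ products of the factors $H$ and $V$. By property $2^0$, every such product applied to $f$ has norm at most $2\cdot4^{-d}$, except for
\[
V^lH^{n+m-l}f,\qquad0\le l<m .
\]
Likewise, every such product applied to $g$ has norm at most $4^{-d}$, except for
\[
V^lH^{m-l}V^ng,\qquad0\le l<m .
\]
Since $\|\Pi'V^ng+H^nf\|\le4^{-d}$, the two exceptional families cancel term by term, with errors at most $4^{-d}$. Thus
\[
\|(H+V)^{n+m}(f+g)\|\le3\cdot2^{n+m}4^{-d}\le e^{-d},
\]
which completes the induction.

Now let $H=\lim H^{(j)}$ and $f=\lim f^{(j)}$. The entry $h_i$ of $H$ is bounded by the sum of $2\varepsilon_j$ over those $j$ for which $L_{j+2}>i$. This gives \e{eq:gev}. By \e{eq:ind} and \e{eq:inc},
\[
\|H^{n_j}f\|\le Cn_j\exp(-L_j^\gamma),
\]
so that $\|H^{n_j}f\|^{1/n_j}\to0$. For an eigenvalue $\lambda\ne0$, the Riesz projection satisfies $\|E_\lambda f\|\le C_\lambda(2/|\lambda|)^n\|H^nf\|$ for all $n$. Hence $E_\lambda f=0$, and $(I-zH)^{-1}Hf$ is entire.

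Finally, $f^{(2)}=e_0$, so property $1^0$ gives $\|H^{(2)}f^{(2)}\|\ge\varepsilon_1/(2L_2+1)$. By \e{eq:inc}, $\|Hf-H^{(2)}f^{(2)}\|\le C(\varepsilon_2+e^{-L_2/2})$, which is smaller. So $Hf\ne0$, and Lemma~\ref{entire} applies.
\end{proof}

For $1/2<\gamma<1$, this matrix has infinitely many eigenvalues by Theorem~\ref{exist}. Thus existence of eigenvalues and completeness of root vectors have different thresholds.

\appendix

\section{Proof of Lemma~\ref{gadget}}

Define a Laurent polynomial $\psi$ of degree $d$ by
\[
\psi(e^{i\theta})=\big((1+\sin\theta)/2\big)^d,
\]
and put $\tilde\psi(w)=\psi(1/w)$. The moduli of its coefficients sum to at most $1$, its constant term is at least $1/(2d+1)$, and $|\psi\tilde\psi|\le4^{-d}$ on the unit circle. Set $\Delta=(m+2)d$ and
\[
\sum_j\alpha_jw^j=w^{(2n+1)\Delta}\psi(w)+w^{(2n+3)\Delta}\tilde\psi(w).
\]
Then $A=P_+\psi\rho_1+P_+\tilde\psi\rho_2$, where $P_+$ removes the negative powers of $w$ and
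\[
(\rho_1u)(w)=w^{(2n+1)\Delta}u(1/w),\qquad(\rho_2u)(w)=w^{(2n+3)\Delta}u(1/w).
\]

Since $\|A\|\le2$, it suffices to prove $2^0$ for $l\le m$. We say that a Laurent polynomial {\it sits at} $p\in\mathbb Z$ if its exponents lie within $(m+1)d$ of $p\Delta$. The projection $P_+$ annihilates such a polynomial if $p<0$ and leaves it unchanged if $p>0$. The projection $\Pi$ annihilates it if $p\ne0$.

The two summands of $A$ move $p$ to $2n+1-p$ and to $2n+3-p$, respectively. Each of them widens the set of exponents by at most $d$ on either side. These moves arrange the points $0,\dots,2n+3$ in the path
\[
2n+3,\q0,\q2n+1,\q2,\q2n-1,\q\dots,\q2n,\q1,\q2n+2,
\]
along which $\rho_2$ and $\rho_1$ alternate. A move beyond either end leads to a negative point.

Let $U$ be the product $\cdots\rho_1\rho_2\rho_1$ of $n$ factors. It is an isometry, and it carries $\Ran\Pi$ to polynomials sitting $n$ steps to the right of $0$ on the path.

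On $\Ran\Pi$ and on $\Ran U$, expand $A^l$ into $2^l$ products. Each nonzero product corresponds to a walk on the path. If the walk turns back at a point other than $0$, then two consecutive factors produce the multiplier $\psi\tilde\psi$. The norm of such a product is at most $4^{-d}$.

Every other walk visits $0$ at most once, and its length is at most $4n+4<m$. In particular, no such walk of positive length goes from $0$ to $0$. The only one that starts at the position of $\Ran U$ and ends at $0$ is the direct walk of length $n$. It sends $Uu$ to $P_+(\psi^nu)$. This proves $2^0$ with $\Theta=\Pi\psi^n\Pi$.

It remains to estimate $\Theta^{-1}$. On the arc $I=\{|\theta-\pi/2|\le(nd)^{-1/2}\}$ we have $\psi^n\ge3/4$. By the Tur\'an--Nazarov inequality \cite{Na}, a polynomial $u$ of degree less than $\nu$ satisfies
\[
\|u\|_1\le(C/|I'|)^{\nu-1}\sup_{I'}|u|
\]
for every subset $I'$ of the circle of positive measure. Let $I'$ be the part of $I$ where $|u|^2$ does not exceed twice its mean value over $I$. Then $|I'|\ge|I|/2$, and we obtain
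\[
\frac1{2\pi}\int_0^{2\pi}\psi^n|u|^2\,d\theta\ge(Cnd)^{-\nu}\|u\|^2,\qquad u\in\Ran\Pi .
\]
The left side is the quadratic form of $\Theta$. This completes the proof of $1^0$.\qed

\end{document}
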